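\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\twoecm}{\ensuremath{\mathsf{2ECM}}}
\newcommand{\tsp}{\ensuremath{\mathsf{TSP}}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bE}{\overline{E}}
\newcommand{\lo}{\lambda^{-}}
\newcommand{\hi}{\lambda^{+}}
\newcommand{\bphi}{\overline{\varphi}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pen}{pen}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\begin{document}

\title{A $21/16$-Approximation Algorithm for Half-Integral Instances of the $2$-Edge Connected Multisubgraph Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
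\maketitle

\begin{abstract}
The $\twoecm$ problem asks for a cheapest $2$-edge connected spanning multisubgraph of an $n$-vertex graph with non-negative edge costs $c$. Carr and Ravi (1998) proved that a half-integral solution $x$ of the subtour LP can be rounded to such a multisubgraph of cost at most $\frac43c^Tx$, and Boyd et al.\ (2020) did this in $O(n^2)$ time. Smaller factors have been known only for special families of half-integral points.

We improve the factor for all half-integral points. Our algorithm is deterministic, runs in $O(n^2)$ time, and returns a multisubgraph of cost at most $\frac{21}{16}c^Tx$. It rests on the following fact: every $4$-regular $4$-edge connected multigraph has a $2$-edge connected spanning subgraph with at most $\frac{21}{32}$ of the total cost.
\end{abstract}

\section{Introduction}

A network that must survive the loss of any one link has to be $2$-edge connected. In the $2$-edge connected multisubgraph problem ($\twoecm$), the input is a connected graph $\bG=(\bV,\bE)$ with costs $c\ge0$, and the task is to buy a cheapest multiset of edges that is $2$-edge connected and spans $\bV$. Since edges may be bought repeatedly, we can pass to the metric closure and take $\bG$ to be complete. Write $\delta(S)$ for the set of edges with exactly one end in $S$, $x(A)$ for $\sum_{e\in A}x_e$, and $c(H)$ for the total cost of the edges of a graph $H$. The standard lower bound for $\twoecm$ is the subtour LP of the Traveling Salesman Problem ($\tsp$):
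\begin{equation}\tag{Subtour-LP}\label{lp}
\begin{aligned}
\min\quad & c^Tx\\
\text{subject to}\quad & x(\delta(S))\ge2 && \forall\,\emptyset\subsetneq S\subsetneq\bV,\\
& x(\delta(v))=2 && \forall\, v\in\bV,\\
& x\ge0 .
\end{aligned}
\end{equation}
For metric costs the degree equations do not affect the optimal value \cite{GB}.

The integrality gap of this LP for $\twoecm$ is conjectured to be at most $\frac43$ \cite{CR}, and even to equal $\frac65$ \cite{ABE}. A solution $x$ is \emph{half-integral} if $2x$ is integral. Such solutions are a central test case. They give the lower bound of $\frac65$ \cite{ABE}, and they are conjectured to be the worst case for $\tsp$ \cite{SWZ}. Carr and Ravi \cite{CR} proved an upper bound of $\frac43$ for them. Boyd, Cheriyan, Cummings, Grout, Ibrahimpur, Szigeti and Wang \cite{BCC} simplified that proof and turned it into an $O(n^2)$-time algorithm. To our knowledge, no factor below $\frac43$ has been shown for general half-integral solutions, even non-constructively.

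\subsection{Our Work}

We obtain the factor $\frac{21}{16}=\frac43-\frac1{48}$ with the same running time.

\begin{theorem}\label{thm:main}
Let $x$ be a half-integral feasible solution of \eqref{lp} for an instance $(\bG,c)$ on $n$ vertices. A $2$-edge connected spanning multisubgraph of $\bG$ of cost at most $\frac{21}{16}c^Tx$ can be computed deterministically in $O(n^2)$ time.
\end{theorem}

Running times count arithmetic operations at unit cost. As in \cite{CR,BCC}, we work in the multigraph that has $2x_e$ copies of each edge $e$.

\begin{theorem}\label{thm:regular}
Let $G=(V,E)$ be a $4$-regular $4$-edge connected multigraph on $n$ vertices, and let $c:E\to\R$. In $O(n^2)$ time we can find a $2$-edge connected spanning subgraph $H$ of $G$, using each edge of $E$ at most once, with $c(H)\le\frac{21}{32}c(G)$.
\end{theorem}

The costs may have any sign. By the separation theorem, the everywhere $\frac{21}{32}$ vector is therefore a convex combination of incidence vectors of $2$-edge connected spanning subgraphs of $G$.

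The induction in \cite{CR,BCC} excludes one edge $e=uv$ and finds a subgraph of cost at most $\frac23c(G-e)$. That statement is tight, because two of the three remaining edges at $v$ are needed. We keep its framework. The excluded edge, the splitting at $v$ and the gluing along $4$-edge cuts are due to Carr and Ravi. Changing edge costs so that only one branch of the recursion has to be followed is an idea of Boyd et al.

Our first new ingredient is a source of savings. At $v$ we drop one edge and buy the other two outright. After splitting, the two bought edges form a \emph{free} edge. When the recursion later reaches an end of this edge, it needs only one of two paid edges there, instead of two of three. A step usually creates two such vertices and uses up only one vertex. We record the future savings in a potential function.

The second ingredient protects these savings from $4$-edge cuts, which restrict how a vertex can be split. We contract one side of such a cut as soon as it appears. The cost of expanding it again is described by a constant amount of data: tolls on the four cut edges, and penalties that depend on how the cycles of the solution pair up these edges.

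Section~\ref{sec:hyp} sets up the induction, Section~\ref{sec:contract} treats contraction, and Section~\ref{sec:algo} gives the algorithm. In Section~\ref{sec:cubic} we apply Theorem~\ref{thm:regular} to $3$-regular $3$-edge connected graphs, where it lowers the polynomial-time bound $\frac{41}{47}$ of Haddadan and Newman \cite{HN} to $\frac{147}{169}$.

\subsection{Related Work}

For arbitrary LP solutions, the analysis of Christofides' algorithm by Wolsey \cite{W} and by Shmoys and Williamson \cite{SW} gives the factor $\frac32$. Karlin, Klein and Oveis Gharan \cite{KKO} lowered this by a tiny constant. Fu, Klein and Koh \cite{FKK} recently showed that every fractionally $3$-edge connected vector in $[0,1]^E$ is a convex combination of $2$-edge connected spanning subgraphs. In the setting of Theorem~\ref{thm:regular} this gives $\frac34$.

Factors smaller than ours are known for two families of half-integral points. Boyd and Legault \cite{BL} proved $\frac65$ for half-triangle points, and Haddadan and Newman \cite{HN} obtained $\frac97$ for half-integral square points. Jin, Klein and Williamson \cite{JKW} proved the bound $\frac43$ for $\tsp$ on half-integral cycle cut instances by tracking how a tour meets the four edges of each tight cut. Our pairing penalties are similar in spirit.

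\section{A Stronger Induction Hypothesis}\label{sec:hyp}

\subsection{Splitting and pairings}

Let $G=(V,E)$ be a $4$-regular $4$-edge connected multigraph with at least two vertices. It has no loops, and all its cuts have even size. Two parallel edges count as a cycle. We write $E(S)$ for the set of edges with both ends in $S$. A set $S\subset V$ is \emph{tight} if $|\delta(S)|=4$, and \emph{nontrivial} if $|S|\ge2$ and $|V\setminus S|\ge2$. We call $G$ \emph{prime} if $|V|\ge4$ and no nontrivial set is tight. A prime graph is simple, so it has at least five vertices.

A \emph{pairing} at a vertex $w$ is one of the three partitions of $\delta(w)$ into two pairs. To \emph{split} $w$ along $\{wu,wx\},\{wy,wz\}$ is to delete $w$ and add new edges $ux$ and $yz$.

\begin{lemma}\label{lem:split}
If $G$ is prime, then the graph $G'$ obtained by this split is $4$-regular and $4$-edge connected, and each of its nontrivial tight sets separates $\{u,x\}$ from $\{y,z\}$.
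\end{lemma}
\begin{proof}
The vertices $u,x,y,z$ are distinct, so no loop arises. Let $S$ be nontrivial in $G'$. By taking complements, assume that $S$ contains at most two of these four vertices. We have $|\delta_G(S)|\ge6$. The split lowers this number by two if $S$ contains $\{u,x\}$ or $\{y,z\}$, and leaves it unchanged otherwise.
\end{proof}

Let $H$ be a $2$-edge connected subgraph of $G$ that contains $w$ and some other vertex. We say that $w$ is \emph{confined} to a pairing if every cycle of $H$ through $w$ uses one of the two pairs of that pairing. Two edges at $w$ lie on a common cycle exactly when they lead to the same component of $H-w$, and each component receives at least two edges. This gives the following facts, which we use without further mention.
\begin{itemize}
\item A vertex is confined to at most one pairing. A vertex of degree two is confined to the pairing in which its two edges form a pair.
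\item If $w$ has degree at most three, then $H-w$ is connected. If $w$ has degree at least three and $H-w$ is connected, then $w$ is not confined.
\item Adding or subdividing edges creates no new confinement at the old vertices.
\end{itemize}

\subsection{Instances and their potential}

\begin{definition}
An \emph{instance} $I$ consists of a $4$-regular $4$-edge connected multigraph $G=(V,E)$, costs $c\ge0$, and a set of \emph{free} edges. Free edges have cost zero, but an edge of cost zero need not be free. Each vertex $w$ has two distinct pairings, called \emph{primary} and \emph{secondary}, with \emph{penalties} $L_w\ge0$ and $M_w\ge0$. The third pairing has penalty zero. There are three kinds of instances.
\begin{itemize}
\item A \emph{closed} instance has no further data.
\item An \emph{open} instance has an \emph{excluded edge} $e=uv$ such that no nontrivial tight set separates $u$ from $v$.
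\item An \emph{assisted} instance has such an edge $e=uv$ too, and all four edges at $u$ are free. It also has a vertex $o\ne v$ that lies in every tight set $S\subseteq V\setminus\{u,v\}$ with $|S|\ge2$. We call $v$ the \emph{assisted vertex}.
\end{itemize}
\end{definition}

Let $\pen_H(w)$ be the penalty of the pairing to which $w$ is confined in $H$, or zero if $w$ is not confined. For closed instances, references to $e$ are to be ignored.

\begin{definition}
A \emph{solution} is a $2$-edge connected spanning subgraph $H$ of $G-e$ that contains all free edges other than $e$. Its value is $\val(H)=c(H)+\sum_w\pen_H(w)$, where the sum omits the assisted vertex if there is one.

An assisted instance also has \emph{pendant solutions}. These are the spanning subgraphs $H$ of $G-e$, containing all free edges other than $e$, in which $v$ has degree one, the neighbor of $v$ is not $o$, and $H-v$ is $2$-edge connected. Their value is $c(H)+L_v+M_v+\sum_{w\ne v}\pen_{H-v}(w)$.
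\end{definition}

An assisted vertex will later receive an extra edge in the place of $e$. After that, a solution of either type is $2$-edge connected, and its cost plus its penalties is at most the value just defined.

We use the constants
\[
p=\tfrac{21}{32},\quad q=\tfrac{11}{32},\quad t=\tfrac5{16},\quad m=\tfrac9{16},\quad \sigma=\tfrac1{32},\quad \gamma=\tfrac3{128},\quad \lo=\tfrac{37}{128},\quad \hi=\tfrac37,\quad \kappa=\tfrac{19}{224}.
\]
They satisfy $p+q=t+2q=1$, $\sigma=q-t$, $\lo=t-\gamma$ and $\hi=q+\kappa$, as well as
\begin{equation}\label{eq:const}
\hi\sigma=(1-\hi)\gamma,\qquad \lo\kappa\ge\gamma,\qquad (\lo)^2\ge\tfrac72\gamma,\qquad \kappa\ge\tfrac72\gamma .
\end{equation}

Fix a vertex $w$, and write $L=L_w$ and $M=M_w$. The \emph{mate} $a^*$ of $a\in\delta(w)$ is the edge paired with $a$ in the primary pairing at $w$. If $\{g,h\}$ is the other pair, put
\[
\mu(w,a)=\min\{c_{a^*},\,L+c_g,\,L+c_h\}.
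\]
If $w$ has two free edges $a,g$ that are not mates, put $\nu(w)=\min\{L,c_{a^*},c_{g^*}\}$. Otherwise put $\nu(w)=0$. (With three or more free edges, every choice of $a,g$ gives zero.) Define
\[
T(w)=\gamma\sum_{a\in\delta(w)\text{ free}}\mu(w,a)+\tfrac52\gamma\,\nu(w),
\qquad
\varphi(w)=tL+mM-T(w).
\]
The term $T(w)$ is the saving expected from the free edges at $w$.

An end of the excluded edge is treated differently. Let $e\in\delta(w)$, let $b=e^*$, and let $\{g,h\}$ be the other pair. Let $R(w,e)$ be the maximum of zero and those of the following terms that apply:
\begin{align*}
R_b&=tL+\kappa\min\{c_g,c_h\} &&\text{if $b$ is free},\\
R_g&=\min\bigl\{\kappa c_h,\ \max\{\gamma(L-c_b),\,\kappa(c_b-L)\}\bigr\} &&\text{if $g$ is free},
\end{align*}
and the symmetric term $R_h$ if $h$ is free. Define
\[
\psi(w,e)=tL+mM+\sigma\mu(w,e)-R(w,e).
\]
Note that $\psi(w,e)=mM$ if $b,g,h$ are all free.

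The \emph{potential} $\Phi(I)$ is $p\cdot c(G-e)$ plus one term for each vertex $w$. This term is $\psi(w,e)$ if $w$ is an end of $e$ and is not an assisted vertex, and it is $\varphi(w)$ otherwise. We prove the following statement by induction in Section~\ref{sec:algo}.

\begin{theorem}\label{thm:ind}
Every instance $I$ that is closed or has at least four vertices has a solution of value at most $\Phi(I)$.
\end{theorem}

\subsection{Inequalities at a single vertex}

For newly contracted vertices we also need the function
\[
\bphi(w)=tL+mM-\gamma\sum_{a\in\delta(w)\text{ free}}\min\{c_{a^*},L\}.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $w$ has at least two free edges, then $T(w)\le\frac92\gamma L\le tL$. If its free edges are exactly one pair of mates, then $T(w)=0$.
\item As functions of the cost of one non-free edge, $\varphi(w)$ and $\psi(w,e)$ are continuous and piecewise linear, with slopes in $[-\kappa,\sigma+\gamma]$.
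\item Declaring an edge of cost zero to be free increases none of $\varphi$, $\bphi$, $\psi$.
\item $\bphi(w)\ge\varphi(w)$ and $\bphi(w)\ge(t-2\gamma)L+mM$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a free edge $a$ we have $\mu(w,a)\ge\min\{c_{a^*},L\}$, with equality if $w$ has another free edge. Each pair of mates contributes at most one nonzero term $\min\{c_{a^*},L\}$. This gives (i) and (iv). It also shows that the cost of a given non-free edge affects at most one term $\mu(w,a)$ of $T(w)$. So the slopes of $T(w)$ lie in $[0,\frac72\gamma]\subseteq[0,\kappa]$. The slopes of $\sigma\mu(w,e)$ lie in $[0,\sigma]$ and those of $R(w,e)$ lie in $[-\gamma,\kappa]$. This gives (ii). In (iii), the sums gain a non-negative term and the maximum defining $R$ ranges over more terms. Moreover $\nu(w)$ was zero, since $w$ had a non-free edge of cost zero.
\end{proof}

To \emph{buy} an edge is to pay its cost, reset that cost to zero, and declare the edge free. Let $\varphi^f(w)$ be the value of $\varphi(w)$ after $f$ is bought. The next lemma says that randomly excluding or buying an edge does not increase the expected potential of an endpoint.

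\begin{lemma}\label{lem:touch}
If $f\in\delta(w)$ is not free and $\lambda\in[\lo,\hi]$, then $\lambda\psi(w,f)+(1-\lambda)\varphi^f(w)\le\varphi(w)$.
\end{lemma}
\begin{proof}
Put $T=T(w)$ and $R=R(w,f)$. Write the value of $T(w)$ after buying $f$ as $\gamma\mu(w,f)+T'$, so that $T'\ge0$. By \eqref{eq:const} we have $\lambda\sigma\le(1-\lambda)\gamma$. It therefore suffices to prove
\[
T\le\lambda R+(1-\lambda)T'.
\]
Let $b=f^*$ and let $\{g,h\}$ be the other pair. If $w$ has no free edge, or exactly $g$ and $h$ are free, then $T=0$. Up to symmetry, three cases remain.

\emph{Only $b$ is free.} Then $T\le\gamma(L+\min\{c_g,c_h\})\le\lambda R$, because $\lambda t\ge\lambda\kappa\ge\gamma$.

\emph{Both $b$ and $g$ are free, and possibly $h$.} Let $\ell=\min\{c_h,L\}$. Then $T\le\frac72\gamma L+\gamma\ell$, $T'\ge\gamma\ell$ and $R\ge tL$. Hence
\[
\lambda R+(1-\lambda)T'\ge\lambda(t-\gamma)L+\gamma\ell\ge(\lo)^2L+\gamma\ell\ge T.
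\]

\emph{Only $g$ is free.} Put $\ell=\min\{L,c_b,c_h\}$, $\ell_1=\min\{c_h,L\}-\ell$ and $\ell_2=\min\{c_h,c_b\}-\ell$. If $L\ge c_b$, then $\ell_2=0$ and $\ell_1\le\min\{c_h,L-c_b\}$. Otherwise $\ell_1=0$ and $\ell_2\le\min\{c_h,c_b-L\}$. In both cases $R\ge\gamma\ell_1+\kappa\ell_2$. Also $T'=\gamma\ell_1+\frac72\gamma\ell$. Using $\lambda\kappa\ge\gamma$ and $1-\lambda\ge\frac47$, we get
\[
\lambda R+(1-\lambda)T'\ge\gamma(\ell_1+\ell_2+2\ell)\ge\gamma\min\{c_h,L+c_b\}\ge T.\qedhere
\]
\end{proof}

The next lemma tells us how to drop an edge at an end of the excluded edge.

\begin{lemma}\label{lem:end}
Let $e$ and $j_0$ be distinct edges at $w$. There are numbers $\lambda_j$ for $j\in\delta(w)-e$, with sum at most one, such that:
\begin{enumerate}[(i)]
\item $\lambda_j=0$ if $j$ is free, and $\lambda_j\in[\lo,\hi]$ otherwise;
\item $\lambda_{j_0}\le q$, and at most one $\lambda_j$ exceeds $q$;
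\item $\sum_j(1-\lambda_j)c_j+\lambda_{e^*}L+\hi M\le p\sum_jc_j+\psi(w,e)$.
\end{enumerate}
\end{lemma}

Suppose that we drop at most one of the three edges, dropping $j$ with probability $\lambda_j$, and keep the others. The left side of (iii) then bounds the expected cost of the kept edges plus the expected penalty at $w$.

\begin{proof}
Let $b=e^*$, let $\{g,h\}$ be the other pair, and put $\mu=\mu(w,e)$ and $R=R(w,e)$. Since $\hi\le m$, statement (iii) follows from
\[
Z:=\sum_j(q-\lambda_j)c_j+(\lambda_b-t)L\le\sigma\mu-R.
\]
After exchanging the names $g$ and $h$ if necessary, some row of the following table applies. In the third row $\mu=0$, and in the last four rows $\mu=\min\{c_b,L\}$.
\begin{center}
\begin{tabular}{llll}
\toprule
Case & Subcase & $(\lambda_b,\lambda_g,\lambda_h)$ & $Z$\\
\midrule
$R=0$ & $\mu=c_b$ & $(t,q,q)$ & $\sigma\mu$\\
 & $\mu=L+c_g$ & $(q,t,q)$ & $\sigma\mu$\\
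$b$ free, $R=R_b$ & $j_0\ne h$ & $(0,q,\hi)$ & $-tL-\kappa c_h$\\
$g$ free, $R=R_g$ & $j_0\ne h$, $c_b\le L$ & $(t,0,\hi)$ & $\sigma\mu-\kappa c_h$\\
 & $j_0\ne h$, $c_b>L$ & $(q,0,\hi)$ & $\sigma\mu-\kappa c_h$\\
 & $j_0=h$, $c_b\le L$ & $(\lo,0,q)$ & $\sigma\mu-\gamma(L-c_b)$\\
 & $j_0=h$, $c_b>L$ & $(\hi,0,q)$ & $\sigma\mu-\kappa(c_b-L)$\\
\bottomrule
\end{tabular}
\end{center}
In every row $Z\le\sigma\mu-R$. Finally, reset $\lambda_j$ to zero for each free edge $j$. This does not increase $Z$.
\end{proof}

\section{Contracting a Tight Set}\label{sec:contract}

A \emph{reduction} from $I$ to $I'$ with \emph{payment} $K$ turns every solution $H'$ of $I'$ into a solution $H$ of $I$ with $\val(H)\le\val(H')+K$. It is \emph{good} if $K+\Phi(I')\le\Phi(I)$.

Call a tight set $S$ \emph{contractible} if $|S|\ge2$, no proper subset of $S$ with at least two vertices is tight, and $S$ contains no end of $e$. Let $s$ be the vertex of $G/S$ that represents $S$. In this section we build a good reduction to an instance on $G/S$.

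\begin{definition}
A \emph{summary} of $S$ consists of a number $K_0$, a \emph{toll} $\theta_j\in\R$ for each non-free $j\in\delta(S)$, and primary and secondary pairings at $s$ with penalties $L_s,M_s\ge0$. It must have the following property. Let $H'$ be a $2$-edge connected subgraph of $G/S$ that contains $s$, some other vertex, and all free edges of $\delta(S)$. Then there is a set $J\subseteq E(S)$, containing all free edges of $E(S)$, such that replacing $s$ by $(S,J)$ gives a $2$-edge connected graph $H$ with no new confinement outside $S$, and
\begin{equation}\label{eq:summary}
c(J)+\sum_{w\in S}\pen_H(w)\le K_0+\sum_{j\in\delta(S)\setminus E(H')}\theta_j+\pen_{H'}(s).
\end{equation}
The \emph{charge} $\hat\theta_j$ of a toll is $(\hi+\gamma)\max\{\theta_j,0\}$ if $L_s>0$ and the mate of $j$ at $s$ is free. Otherwise it is $\max\{\lo\theta_j,\hi\theta_j\}$. The summary is \emph{good} if
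\begin{equation}\label{eq:good}
K_0+\sum_j\hat\theta_j+\bphi(s)\le p\cdot c(E(S))+\sum_{w\in S}\varphi(w).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:toll}
A good summary of a contractible set $S$ gives a good reduction to an instance $I'$ on $G/S$ of the same kind as $I$. The inequality $K+\Phi(I')\le\Phi(I)$ holds even if the term $\varphi(s)$ of $\Phi(I')$ is replaced by $\bphi(s)$.
\end{lemma}
\begin{proof}
For each non-free $j\in\delta(S)$, subtract $\theta'_j=\min\{\theta_j,c_j\}$ from its cost. Then declare free those $j$ with $\theta'_j<\theta_j$. In the assisted case let $s$ be the new vertex $o$. Tight sets of $G/S$ come from tight sets of $G$, so this defines an instance $I'$. Put $K=K_0+\sum_j\theta'_j$.

Let $H'$ be a solution of $I'$. Expand $s$ in $H'$, or in $H'-v$ if $H'$ is pendant. The latter is allowed because the edge of $H'$ at $v$ does not end at $s$. If $j\in H'$, its old cost exceeds its new cost by $\theta'_j$. If $j\notin H'$, then $j$ is not free in $I'$, so its toll equals $\theta'_j$. Thus \eqref{eq:summary} gives $\val(H)\le\val(H')+K$.

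Now change the costs one at a time. By Lemma~\ref{lem:basic}(ii), the payment $\theta'_j$, the change in $pc_j$, and the change in the term of the end of $j$ outside $S$ add up to at most
\[
(q+\kappa)\theta'_j=\hi\theta'_j\quad\text{if }\theta'_j\ge0,\qquad
(q-\sigma-\gamma)\theta'_j=\lo\theta'_j\quad\text{if }\theta'_j<0.
\]
The term $\bphi(s)$ grows by at most $\gamma\max\{\theta'_j,0\}$, and only if $L_s>0$ and the mate of $j$ at $s$ is free. So the total for $j$ is at most $\hat\theta_j$. The lemma now follows from \eqref{eq:good} and Lemma~\ref{lem:basic}(iii),(iv).
\end{proof}

\subsection{Tight sets with two vertices}

\begin{lemma}\label{lem:two}
A contractible set $S=\{w_1,w_2\}$ has a good summary in which the primary pairing at $s$ groups the edges of $\delta(S)$ by their ends in $S$.
\end{lemma}
\begin{proof}
Exactly two edges $f,g$ join $w_1$ and $w_2$. Name them so that $\Delta:=c_f-c_g\ge0$, and so that $g$ is free if either is free. Let $a_i,b_i$ be the other two edges at $w_i$, its \emph{outer} edges, and write $L_i,M_i$ for its penalties. Call the pairing $\{a_i,b_i\},\{f,g\}$ \emph{straight}, and let $\pi_i$ be its penalty. Let $\alpha_i$ be the penalty of $\{a_i,g\},\{b_i,f\}$, and let $\beta_i$ be that of $\{a_i,f\},\{b_i,g\}$. Name the outer edges so that $\alpha_i\ge\beta_i$. At $s$, let $\{a_1,b_1\},\{a_2,b_2\}$ be primary and let $\{a_1,b_2\},\{b_1,a_2\}$ be secondary.

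We always take $J\ne\emptyset$, so no new confinement arises outside $S$. If $s$ is confined to its primary pairing in $H'$, we take $J=\{f,g\}$. Then $H$ is $2$-edge connected, and $w_i$ can only be confined to its straight pairing. Otherwise some cycle of $H'$ uses one outer edge of each $w_i$, so every nonempty $J$ makes $H$ $2$-edge connected. In that case $w_i$ is confined only if $|J|=1$ and $H'$ contains exactly one of $a_i,b_i$. In particular, if $a_i$ and $b_i$ are both free, then $\alpha_i$ and $\beta_i$ are never paid, and we redefine both to be zero. Put $D_i=\alpha_i-\beta_i$ and $D=D_1+D_2$.

We use three summaries, each with $L_s=L_0+\pi_1+\pi_2$ for some $L_0\ge0$. They differ in the choice of $J$ when $s$ is not confined to its primary pairing. Parameters that are not listed are zero, and tolls on free edges are omitted.
\begin{enumerate}[(A)]
\item Take $J=\{f,g\}$. Set $K_0=c_f+c_g$.
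\item Take $J=\{g\}$. Set $K_0=c_g$, $L_0=c_f$, $\theta_{b_i}=\alpha_i$ and $\theta_{a_i}=\beta_i$.
\item (Only if $f,g$ are not free and $\Delta<D/2$.) Take the better of $\{f\}$ and $\{g\}$. Set $K_0=c_f$, $L_0=c_g$ and $\theta_{a_i}=\theta_{b_i}=\beta_i$. Let $N=(D-\Delta)/2$. If some $w_i$ has exactly one free outer edge, choose one such $w_i$ and add $N$ to the toll of its other outer edge. Otherwise set $M_s=N$.
\end{enumerate}
Inequality \eqref{eq:summary} is immediate for (A) and (B), and for (C) when $s$ is confined to its primary pairing. In the remaining case of (C), one of $f,g$ gives each confined $w_i$ the penalty $\beta_i$, unless the edges of $H'$ at $s$ are exactly $a_1,b_2$ or exactly $b_1,a_2$. In that event the two choices cost $c_f+\beta_1+\beta_2+N$ on average, and the extra toll or $M_s$ supplies the term $N$.

Put $\tau_i=\gamma\min\{c_j,L_s\}$ if $w_i$ has exactly one free outer edge and $j$ is the other one, and $\tau_i=0$ otherwise. Let $B_i=\varphi(w_i)-t\pi_i+\tau_i$. Then \eqref{eq:good} says that
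\[
X:=\bigl[K_0+tL_0-p(c_f+c_g)\bigr]+mM_s+\sum_j\hat\theta_j-B_1-B_2\le0 .
\]
The bracket equals $q(c_f+c_g)$ for (A), $-q\Delta$ for (B), and $q\Delta$ for (C).

\medskip\noindent\textbf{Case 1: neither $f$ nor $g$ is free.}
We claim that $B_i\ge(t-\gamma)\alpha_i+m\beta_i$ if $w_i$ has exactly one free edge, and that $B_i\ge t\alpha_i+m\beta_i$ otherwise.

Suppose first that both outer edges are free. If the straight pairing is primary, then $T(w_i)=0$. If not, then $\pi_i\le M_i$ and $T(w_i)\le tL_i$. Either way $B_i\ge0$, as claimed. In all other cases $\pi_i,\alpha_i,\beta_i$ are $L_i,M_i,0$ in some order, so $m\ge t$ gives
\[
tL_i+mM_i\ge t\pi_i+t\alpha_i+m\beta_i.
\]
This proves the claim if $w_i$ has no free edge. Finally, let $a$ be its only free edge and $j$ its other outer edge. If the straight pairing is primary, then $\mu(w_i,a)=\min\{c_j,\pi_i+c_g\}$. If not, then $\mu(w_i,a)\le L_i+\min\{c_j,c_g\}$ and $L_i\le\alpha_i$. In (B) and (C), which are the summaries used in this case, $L_s\ge\pi_i+c_g$. Hence $T(w_i)\le\gamma\alpha_i+\tau_i$, and the claim follows.

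The tolls of size $\alpha_i$ or $\beta_i$ at $w_i$ consist of two tolls charged at rate $\hi$, or at most one toll charged at rate at most $\hi+\gamma$. Substitute $\alpha_i=D_i+\beta_i$. Since $\hi+2\gamma\le2\hi\le t+m$, the coefficient of $\beta_i$ in the resulting bound on $X$ is non-positive. If $\Delta\ge D/2$, then (B) gives
\[
X\le-q\Delta+(\hi+2\gamma-t)D\le\bigl(-\tfrac{77}{448}+\tfrac{73}{448}\bigr)D\le0.
\]
If $\Delta<D/2$, we use (C). Depending on where $N$ was placed, we get
\[
X\le q\Delta+mN-tD\qquad\text{or}\qquad X\le q\Delta+(\hi+\gamma)N-(t-\gamma)D.
\]
Both bounds increase with $\Delta$. At $\Delta=D/2$ they equal $0$ and $(\hi+5\gamma-m)D/4\le0$, respectively.

\medskip\noindent\textbf{Case 2: $g$ is free.}
Call $w_i$ straight if its straight pairing is primary. For such a vertex, $\mu(w_i,g)\le c_f$ and $\nu(w_i)\le c_f$, and its other free edges contribute at most $\tau_i$ to the sum in $T(w_i)$. So $B_i\ge mM_i-\frac72\gamma c_f$. Its tolls in (B) have total charge at most $(\hi+\gamma)M_i\le mM_i$.

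If $w_i$ is not straight, then $B_i\ge(tL_i-T(w_i))+(mM_i-t\pi_i)$. The second summand is non-negative. It also covers the charge of any toll that (B) derives from the secondary pairing, since $\pi_i=0$ when there is such a toll.

If $f$ is free too, these bounds and Lemma~\ref{lem:basic}(i) give $B_1,B_2\ge0$, so (A) is good. Assume that $f$ is not free. If both vertices are straight, then (B) gives $X\le(7\gamma-q)c_f\le0$. Otherwise we average our bounds on $X$ for (A) and (B), with weights $\frac13$ and $\frac23$. The bracket averages to $-qc_f/3$, and a straight vertex contributes at most $\frac72\gamma c_f$.

Let $w_i$ be a vertex that is not straight, and let $j$ and $k$ be the mates of $f$ and $g$ at $w_i$. Its primary pairing causes the toll $L_i$ on $j$ in (B).
\begin{itemize}
\item If $j$ is free, this toll is omitted and $T(w_i)\le tL_i$.
\item If $k$ is free and $j$ is not, the charge is at most $(\hi+\gamma)L_i$ and $T(w_i)=0$.
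\item If neither is free, the charge is $\hi L_i$ and $T(w_i)\le\gamma(L_i+c_f)$.
\end{itemize}
Since $\frac23\hi+\gamma\le t$, the vertex contributes at most $\gamma c_f$ to the average in each case. The average is thus at most $(\frac92\gamma-\frac q3)c_f\le0$, so (A) or (B) is good.
\end{proof}

\subsection{Larger tight sets}

\begin{lemma}\label{lem:large}
Let $S$ be contractible with $|S|\ge3$. Suppose that Theorem~\ref{thm:ind} holds for instances with at most $|S|+1$ vertices. Then $S$ has a good summary with $L_s=M_s=0$.
\end{lemma}
\begin{proof}
Let $G_S$ be obtained by contracting $V\setminus S$ to a vertex $r$. By the minimality of $S$, the graph $G_S$ is prime. So the four edges $j\in\delta(S)$ have distinct ends $w_j\in S$. Let $K_0$ be the value of $p\cdot c(E(S))+\sum_{w\in S}\varphi(w)$ after all edges of $\delta(S)$ are bought. For non-free $j$ put $\theta_j=\psi(w_j,j)-\varphi^j(w_j)$. Lemma~\ref{lem:touch}, applied with $\lo$ and with $\hi$, gives $\varphi^j(w_j)+\hat\theta_j\le\varphi(w_j)$. This proves \eqref{eq:good}.

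Given $H'$, we build an inner instance from $G_S$. Give $r$ zero penalties, and make the edges of $\delta(S)\cap E(H')$ free, with cost zero. Then proceed as follows.
\begin{enumerate}[(a)]
\item If $s$ has degree two in $H'$, split $r$ so that the two used edges form one free edge. Exclude the other new edge. The instance is open.
\item If $s$ has degree three, exclude the unused edge at $r$. The instance is open.
\item If $s$ has degree four and $H'-s$ is connected, exclude any edge $j$ at $r$. The instance is assisted, with $u=o=r$ and $v=w_j$.
\item If $H'-s$ is disconnected, it has two components, each joined to $s$ by two edges. Split $r$ along these two pairs into two free edges. The instance is closed.
\end{enumerate}
Here and below, a new edge takes the place of the old edge in the pairings at each of its ends. By Lemma~\ref{lem:split} these are valid instances with at least four vertices. Each has potential $K_0+\sum_{j\notin E(H')}\theta_j$. Take a solution $H''$ of at most this value. In case (c) add the edge $j$ to it, which makes it $2$-edge connected. Put $J=E(H'')\cap E(S)$.

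A new edge of $H''$, or a passage through $r$, can be replaced by a path of $H$ with its interior in $H'-s$. In case (d) the two paths are disjoint. So every cycle of $H''$ extends to a cycle of $H$. Hence no vertex of $S$ has a new confinement, which gives \eqref{eq:summary}, and no edge of $J$ is a bridge of $H$.

Now delete from $H$ an edge outside $J$ or a vertex outside $S$. We claim that $S$ stays within one component. In cases (a)--(c) this holds because $(S,J)$ is connected. Indeed, it arises from a $2$-edge connected graph by deleting one edge or one vertex of degree three, and possibly attaching a pendant vertex. In case (d), at least one of the two paths survives, and $H''$ minus one edge is connected. The claim shows that $H$ is $2$-edge connected, since $H'$ is. It also shows that for $w\notin S$ the components of $H-w$ correspond to those of $H'-w$, so $w$ has no new confinement.
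\end{proof}

\section{Our Algorithm and the Proof of Theorem~\ref{thm:regular}}\label{sec:algo}

The algorithm contracts tight sets until the graph is prime, performs one local step, and repeats. We first treat the two main situations in which the recursion stops.

\begin{lemma}\label{lem:base2}
Theorem~\ref{thm:ind} holds for closed instances with two vertices.
\end{lemma}
\begin{proof}
There are four parallel edges. Let $a$ be a cheapest one. Choose uniformly among the six sets that consist of $a$ and one or two other edges, and then add all free edges. A vertex is confined to a given pairing with probability at most $\frac16\le t$. The expected cost is $\frac12(c(G)+c_a)\le\frac58c(G)$, which suffices if no edge is free. If some edge is free, the expected cost is $\frac12c(G)$. For both vertices $\nu(w)\le\frac12c(G)$, so $T(w)\le\frac94\gamma c(G)$. We are done because $\frac12+\frac92\gamma\le p$.
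\end{proof}

\begin{lemma}\label{lem:base3}
Let $I$ be open, and let $S=V\setminus\{u,v\}$ be contractible, with a good summary from Lemma~\ref{lem:two} or~\ref{lem:large}. Then $I$ has a solution of value at most $\Phi(I)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:toll}. The graph $G/S$ has two edges $e,j_0$ between $u$ and $v$, two edges $f_1,f_2$ between $u$ and $s$, and two edges $g_1,g_2$ between $v$ and $s$. With the new costs, it suffices to find a solution of value at most
\begin{equation}\label{eq:base}
p\cdot c(G/S-e)+\psi(u,e)+\psi(v,e)+(t-2\gamma)L_s+mM_s .
\end{equation}
If $S=\{w_1,w_2\}$, then $f_1$ and $f_2$ do not end at the same $w_i$, since $\{u,w_i\}$ would be a nontrivial tight set separating $u$ from $v$. If $|S|\ge3$, the pairings at $s$ are irrelevant. So we may assume that the primary pairing at $s$ is $\{f_1,g_1\},\{f_2,g_2\}$.

Apply Lemma~\ref{lem:end} at $u$ and at $v$, with the edge $j_0$, to get $\lambda^u$ and $\lambda^v$. With probability $\rho=\min\{\lambda^u_{j_0},\lambda^v_{j_0}\}\le q$, drop only $j_0$. Otherwise keep $j_0$, and drop at most one $f_i$ and at most one $g_i$, so that $f_i$ and $g_i$ are dropped with overall probabilities $y_i=\lambda^u_{f_i}$ and $z_i=\lambda^v_{g_i}$. This is possible since $y_1+y_2\le1-\rho$ and $z_1+z_2\le1-\rho$. Every outcome is a solution. Both $\lambda^u_{j_0}$ and $\lambda^v_{j_0}$ are at most $q$, so
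\[
1-\rho\le(1-\lambda^u_{j_0})+(1-\lambda^v_{j_0})-p .
\]
Adding the two inequalities from Lemma~\ref{lem:end}(iii), we see that the first three terms of \eqref{eq:base} cover the expected edge cost and the expected penalties at $u$ and $v$.

It remains to couple the choices at $u$ and $v$. When $j_0$ is dropped, $s$ is confined to $\{f_1,f_2\},\{g_1,g_2\}$, and this has probability $\rho\le m$. When $j_0$ is kept, $s$ is confined only if some $f_i$ and some $g_k$ are both dropped. Let $P_1$ be the probability of this with $i=k$, which gives the primary pairing, and let $P_2$ be the probability with $i\ne k$. Every coupling has $P_1+P_2\le y_1+y_2\le q+\hi$.

If the two choices are independent given that $j_0$ is kept, then $P_1,P_2\le\hi\le m$. We are done if also $P_1\le t-2\gamma$. Otherwise consider a second coupling, on an interval of length $1-\rho$: drop $f_1$ and $g_2$ on initial segments, and $f_2$ and $g_1$ on final segments. Here $P_1=\sum_i\max\{0,y_i+z_i-(1-\rho)\}$. At most one term is positive, so $P_1\le2\hi-p<t-2\gamma$. Some mixture of the two couplings therefore has $P_1=t-2\gamma$, and then $P_2\le q+\hi-t+2\gamma\le m$.
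\end{proof}

\begin{proofof}{Theorem~\ref{thm:ind}}
We use induction, first on $|V|$ and then on the number of non-free edges other than $e$. When both are equal, open instances precede assisted ones. It suffices to find a good reduction to an earlier instance that is closed or has at least four vertices. We will often choose at random among at most four reductions, and show that $K+\Phi(I')\le\Phi(I)$ in expectation. One of them is then good.

\medskip\noindent\textbf{Step 1: an assisted vertex with a second free edge.}
Suppose that $I$ is assisted and $v$ has a free edge other than $e$. Then $\varphi(v)\ge0$ by Lemma~\ref{lem:basic}(i). Set $L_v=M_v=0$ and regard the instance as open. Now $\mu(v,e)=0$, so $\psi(v,e)\le0$. This is a good reduction with $K=0$. Assume from now on that this step does not apply.

\medskip\noindent\textbf{Step 2: the graph is not prime.}
If $|V|=2$, use Lemma~\ref{lem:base2}. Otherwise let $S$ be a minimal tight set with $|S|\ge2$ and $u\notin S$, where $u$ is an arbitrary vertex if $I$ is closed. If $|V|=3$, then $I$ is closed and $|S|=2$. If $|V|\ge4$, then $S$ is nontrivial, so it contains no end of $e$ and $|S|+1<|V|$. Thus $S$ is contractible, and Lemma~\ref{lem:two} or~\ref{lem:large} gives a good summary.

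If $I$ is closed or $G/S$ has at least four vertices, apply Lemma~\ref{lem:toll}. Otherwise $S=V\setminus\{u,v\}$, so a second edge joins $u$ and $v$. In an assisted instance this edge would be free, and Step~1 would apply. So $I$ is open, and Lemma~\ref{lem:base3} applies.

\medskip
In the remaining steps $G$ is prime. The neighbors of any vertex are then distinct, and by Lemma~\ref{lem:split} all instances constructed below are valid and have at least four vertices.

\medskip\noindent\textbf{Step 3: $I$ is closed.}
If all edges are free, take $H=G$. It has no cut vertex, so its value is $0\le\Phi(I)$. Otherwise pick a non-free edge $f$. With probability $q$ exclude it, obtaining an open instance, and with probability $p$ buy it. The expected payment is $pc_f$, and this term leaves the potential. By Lemma~\ref{lem:touch}, the terms of the two ends of $f$ do not increase in expectation.

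\medskip\noindent\textbf{Step 4: $I$ is open, and an end of $e$ has a non-free edge other than $e$.}
Let $v$ be such an end. The reduction \emph{drop $j$}, for a non-free $j\in\delta(v)-e$, is the following. Buy the two edges of $\delta(v)\setminus\{e,j\}$, and split $v$ so that they form one free edge. Exclude the edge formed by $e$ and $j$, obtaining an open instance. A solution is lifted by subdividing the new free edge with $v$. The payment is the cost of the bought edges plus the resulting penalty at $v$.

Take $\lambda$ from Lemma~\ref{lem:end}, with any $j_0$, and drop $j$ with probability $\lambda_j$. With the remaining probability, buy all three edges and set $L_v=M_v=0$. This is a reduction because $v$ then has degree three in every solution, and it makes $\psi(v,e)=0$.

By Lemma~\ref{lem:end}(iii), the expected payment is at most $p\cdot c(\delta(v)-e)+\psi(v,e)$, and these terms leave the potential. Let $w\ne v$ be the other end of an edge $j\in\delta(v)-e$. If $j$ is free, the term of $w$ is unchanged. Otherwise it becomes $\psi(w,j)$ with probability $\lambda_j$ and $\varphi^j(w)$ with probability $1-\lambda_j$, so Lemma~\ref{lem:touch} applies. No other term changes.

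\medskip\noindent\textbf{Step 5: $I$ is open, and all edges other than $e$ at $u$ and $v$ are free.}
Let $\delta(v)=\{e,vx,vy,vz\}$. Split $v$ into free edges $ux$ and $yz$. Exclude $ux$, let $x$ be the assisted vertex, and put $o=y$. The potential loses the term $\psi(v,e)\ge0$ and is otherwise unchanged. To lift a solution, subdivide $yz$ with $v$ and add the free edge $vx$. This is the extra edge promised to $x$, so the result is $2$-edge connected. The vertex $v$ has degree three and pays no penalty. Hence this reduction is good with $K=0$.

\medskip\noindent\textbf{Step 6: $I$ is assisted.}
None of the three edges $vx,vy,vz$ of $\delta(v)-e$ is free. Name them so that $y,z\ne o$ and $c_{vy}\ge c_{vz}$. We use the reductions ``drop $j$'' from Step~4, now with no penalty at $v$, and one \emph{special} reduction.

The special reduction splits $v$ into an excluded edge $ux$ and a non-free edge $yz$ of cost $c_{vy}$, giving an open instance. If a solution contains $yz$, we subdivide that edge with $v$. If not, we attach $v$ by the edge $vz$ and obtain a pendant solution. In both cases the payment $c_{vz}+L_v+M_v$ suffices.

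Let $\eta=(\sigma+\gamma)/q=\frac7{44}$. Drop $vx$, $vy$, $vz$ with probabilities $q-\eta$, $t$, $q$, respectively, and use the special reduction with probability $\eta$. The payment, plus $p$ times the cost of the new non-excluded edge, has expectation
\[
pc_{vx}+(2q-\eta+p\eta)c_{vy}+pc_{vz}+\eta(L_v+M_v)
=p\cdot c(\delta(v)-e)-\gamma c_{vy}+\eta(L_v+M_v).
\]
This is at most $p\cdot c(\delta(v)-e)+\varphi(v)$, because $T(v)=\gamma\mu(v,e)\le\gamma(L_v+c_{vy})$ and $\eta\le t-\gamma\le m$.

The vertex $x$ sees its edge excluded with probability $q$ and bought otherwise, so Lemma~\ref{lem:touch} applies to it. The special reduction leaves $\varphi(y)$ unchanged. It does not increase $\varphi(z)$, since $T(z)$ is non-decreasing in the costs. Given that the special reduction is not used, $y$ and $z$ see their edges excluded with probabilities $\frac t{1-\eta}=\frac{55}{148}$ and $\frac q{1-\eta}=\frac{121}{296}$, and bought otherwise. Both numbers lie in $[\lo,\hi]$, so Lemma~\ref{lem:touch} applies to $y$ and $z$ as well. This completes the induction.
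\end{proofof}

\begin{proofof}{Theorem~\ref{thm:regular}}
Replace negative costs by zero, and consider the closed instance with no free edges and zero penalties. Its potential is $p$ times the sum of the positive costs. Take the solution from Theorem~\ref{thm:ind} and add all edges of negative cost. These edges have $c_f\le pc_f$, so the result satisfies $c(H)\le p\cdot c(G)$.

The proof of Theorem~\ref{thm:ind} is a deterministic algorithm. Each random choice is among a constant number of alternatives, and we evaluate them and take the best. Lemma~\ref{lem:large} makes one further recursive call, after $H'$ is known.

To count the steps, define the size of an instance as $|V|-2$ plus the number of non-free edges other than $e$. When Lemma~\ref{lem:large} is used, the sizes of the outer and inner instances are both positive and add up to at most the original size. Step~1 keeps the size and is never applied twice in a row. Every other reduction lowers the size. So there are $O(n)$ steps. Each takes $O(n)$ time, apart from the search for $S$ in Step~2.

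For an edge $f$ not incident to $u$, let $X_f$ be the smallest tight set that contains both ends of $f$ and avoids $u$. It exists because $V-u$ is tight, and a maximum flow computation of value four finds it in $O(n)$ time. Tight sets induce connected subgraphs, so each candidate for $S$ equals $X_f$ for every $f\in E(S)$.

For the input graph we fix $u$ and run the following procedure on $X=V-u$. While $E(X)$ contains an untested edge $f$, test it by computing $X_f\subseteq X$. If $X_f\ne X$, run the procedure on $X_f$ and then contract that set. When the procedure on $X$ ends, each remaining edge $f\in E(X)$ has $X_f=X$, so $X$ is minimal. Each edge is tested once. Hence all contractions up to the first prime graph or base case are found in $O(n^2)$ time.

Every later graph is prime, or arises from a prime graph by one split followed by contractions. In the second case $u$ is an end of one new edge (for a closed instance we choose it so). Let $y$ be an end of the other new edge, or the vertex into which that end has been contracted. By Lemma~\ref{lem:split}, every nontrivial tight set avoiding $u$ contains $y$. So it suffices to compute $X_f$ for the at most four edges at $y$ that avoid $u$, and to take a smallest of these sets. This takes $O(n)$ time per step, and $O(n^2)$ time in total.
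\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
Let $G$ have vertex set $\bV$ and $2x_e$ copies of each $e\in\bE$, each of cost $c_e$. The constraints of \eqref{lp} make $G$ a $4$-regular $4$-edge connected multigraph, and $c(G)=2c^Tx$. The subgraph given by Theorem~\ref{thm:regular} is a multisubgraph of $\bG$ of cost at most $\frac{21}{32}\cdot2c^Tx=\frac{21}{16}c^Tx$.
\end{proofof}

\section{\boldmath An Application to $3$-Regular $3$-Edge Connected Graphs}\label{sec:cubic}

Let $G$ be a $3$-regular $3$-edge connected graph with non-negative costs. Boyd and Legault \cite{BL} showed that $G$ has a $2$-edge connected spanning subgraph of cost at most $\frac45c(G)$, but their proof does not give a polynomial-time algorithm. For multisubgraphs, polynomial-time algorithms achieve the factors $\frac{15}{17}$ \cite{HNR}, $\frac78$ \cite{HN,BCC} and $\frac{41}{47}\approx0.8723$ \cite{HN}. Inserting Theorem~\ref{thm:regular} into the argument of \cite{HNR,BCC} gives $\frac{147}{169}\approx0.8698$.

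\begin{theorem}
Given a $3$-regular $3$-edge connected graph $G=(V,E)$ with costs $c\ge0$, a $2$-edge connected spanning multisubgraph of cost at most $\frac{147}{169}c(G)$ can be found in polynomial time.
\end{theorem}
\begin{proof}
Boyd, Iwata and Takazawa \cite{BIT} find in polynomial time a $2$-factor $C$ that meets every cut of size three or four. All cuts of $G/C$ then have at least five edges, so the everywhere $\frac25$ vector $y$ on $G/C$ has $y(\delta(S))\ge2$ for every cut. For any such vector, Christofides' algorithm returns a $2$-edge connected spanning multisubgraph of cost at most $\frac32c^Ty$ \cite{W,SW}. Together with $C$, this gives a solution $H_1$ for $G$ with
\[
c(H_1)\le c(C)+\tfrac35c(E\setminus C).
\]
Next, double the edges of $E\setminus C$. The resulting multigraph is $4$-regular, so its cuts are even, and hence it is $4$-edge connected. Theorem~\ref{thm:regular} gives a solution $H_2$ with
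\[
c(H_2)\le\tfrac{21}{32}c(C)+\tfrac{21}{16}c(E\setminus C).
\]
The cheaper of the two costs at most $\frac{105}{169}c(H_1)+\frac{64}{169}c(H_2)\le\frac{147}{169}c(G)$.
\end{proof}

\end{document}
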